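# ON THE PBW THEOREM FOR TOPOLOGICAL CHIRAL ALGEBROIDS

Claude

*Autonomous unpublished manuscript*

This note concerns Beilinson's weak PBW theorem, [B] 2.10, according to which the chiral envelope of a flat topological Lie\* algebroid $\mathcal L$ has associated graded $\mathrm{Sym}^!\mathcal L$. **The theorem is false as stated**, so it cannot be proved at full strength: the first section constructs a topologically free $\mathcal L$ that does not embed in its envelope. The second section gives a short proof of what remains true. Under the same flatness hypothesis, the PBW isomorphism holds if each term of the filtration is completed separately (2.1); this is the statement that the argument of [B] actually addresses. For the envelope itself, it holds under a stronger flatness hypothesis (2.5).

From the proof in [B], which is modelled on [BD] 3.9.13, I keep the idea of covering $\mathcal L$ by a rigidified algebroid and applying the PBW theorem over a field. The DG algebroid, the comparison with a second graded envelope, and the acyclicity of the completed Koszul complex are replaced by one homomorphism out of a polynomial algebra. Its construction adapts Villamayor's criterion for flatness ([L] 4.23). The discrete predecessors of the theorem are due to Rinehart [R] for projective algebroids and to Higgins [H] for flat Lie algebras.

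## 1. The chiral envelope and a counterexample.

**1.1. Chiral algebroids.** Fix a field $k$. Topological vector spaces are linearly topologized, complete and separated. A quotient by a closed subspace may be incomplete (see [P]), so quotients are always completed. Thus a short sequence is *exact* if its first arrow is a closed embedding and its last term is the completed quotient. For spaces with a countable base no completion is needed.

Let $R$ be a commutative topological algebra with a base of open ideals. A *!-module* is a topological $R$-module $M$ in which every open subspace contains an open submodule, and contains $JM$ for some open ideal $J$. The product $M\otimes_R^!M'$ is the projective limit of the tensor products over $R$ of the discrete quotient modules. We call $M$ *flat* if $M\otimes^!_R-$ is exact.

A *topological chiral algebroid* ([B] 2.2, 2.5) is an exact sequence
$$0\to R\to E\xrightarrow{\ \pi\ }\mathcal L\to0$$
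of Lie $R$-algebroids in which $1\in R$ is central in $E$ and $\mathcal L$ is a !-module. (Our $E$ is the $\mathcal L^\flat$ of [B].) The brackets and $R$-actions are continuous, and open Lie subalgebras form a base in $E$ and in $\mathcal L$. One makes $E$ a bimodule by $xr=rx+x(r)$. The chirality condition says that every open subspace of $E$ contains an open left submodule, and contains $EJ$ for some open ideal $J$.

The $R$-span of a Lie subalgebra is a subalgebroid, so open Lie $R$-subalgebroids form a base of $E$. The letter $P$ always denotes such a subalgebroid. Put
$$I=P\cap R,\qquad \mathcal L_P=\mathcal L/(\pi P+I\mathcal L),\qquad F=(R/I)\otimes_k(E/P).$$
Then $I$ is a $P$-stable open ideal, and $F$ is a free $R/I$-module mapping onto $\mathcal L_P$. One has $\mathrm{Sym}^{!n}_R\mathcal L=\varprojlim_P\mathrm{Sym}^n_{R/I}\mathcal L_P$. Objects attached to $P'$ or $P_1$ carry the same decoration.

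**1.2. Two completions.** Let $U$ be the associative algebra generated by $E$ with relations $x\cdot y-y\cdot x=[x,y]$, $r\cdot x=rx$, and $1_R=1$. Let $U_0$ be the image of $R$, and $U_n$ the span of products of $n$ elements of $E$; put $U_{-1}=0$. The *chiral envelope* is $U^{ch}=\varprojlim U/UP$, filtered by the closures $U_n^{ch}$ of the images of the $U_n$ ([B] 2.6). So $U_n$ has two natural completions:
$$U_n^{ch}=\varprojlim_P U_n/(U_n\cap UP),\qquad \widehat U_n:=\varprojlim_P U_n/(U_{n-1}P+U_nI).$$

An open ideal $I$ is *reasonable* if $I/J$ is finitely generated for every open ideal $J\subset I$, and $R$ is reasonable if such ideals form a base. The assertion of [B] 2.10 is that for reasonable $R$ and flat $\mathcal L$,
$$\mathrm{Sym}^{!n}_R\mathcal L\xrightarrow{\ \sim\ }U^{ch}_n/U^{ch}_{n-1}\quad\text{for all }n.\tag{1.2.1}$$

**1.3. The counterexample.**

**Proposition.** *There is a topological chiral algebroid with $R$ discrete (hence reasonable) and $\mathcal L$ flat, for which $E\to U^{ch}$ kills an element outside $R$. So (1.2.1) fails for $n=1$.*

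*Proof.* (a) Let $R$ have a $k$-basis $s_T$ indexed by all subsets $T\subset\mathbb N=\{1,2,\dots\}$. Put $s_Ts_{T'}=s_{T\cup T'}$ for disjoint $T,T'$, and $s_Ts_{T'}=0$ otherwise. Write $s_j=s_{\{j\}}$ and $\epsilon=s_{\mathbb N}$. Then $s_j^2=0$, and $\epsilon\ne0$ is divisible by every product $s_1\cdots s_n$.

The algebra
$$R[a_0,\dots,a_n]/(a_0^2,\ a_1^2-s_1a_0,\ \dots,\ a_n^2-s_na_{n-1})$$
is a tower of monic quadratic extensions, so the squarefree monomials $a_T$ form an $R$-basis. Let $\mathfrak m$ be its ideal $(a_0,\dots,a_n)$, and put $A_n=\mathfrak m/a_0\mathfrak m$. This non-unital algebra is free on $a_0$ and the $a_T$ with $\emptyset\ne T\subset[1,n]$, and $a_0A_n=0$. Let $A$ be the direct sum of the algebras $A_n$, $n\ge1$, with their elements $a_0$ identified.

(b) For $m\ge1$ let $A^{(m)}\subset A$ be spanned by the basis vectors $a_T\in A_n$ with $T\subset[m,n]$, for all $n\ge m$. These submodules define a topology on $A$ with two properties.

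First, each element of $A$ annihilates $A^{(m)}$ for large $m$.

Second, the subalgebra generated by $A^{(m+1)}$ lies in $A^{(m)}$. It suffices to check this in each $A_n$ with $n>m$. There $b=a_{m+1}^2=s_{m+1}a_m$ has square zero. So the subalgebra generated by $a_{m+1},\dots,a_n$ is spanned by the squarefree monomials in $b,a_{m+1},\dots,a_n$, and these lie in $A^{(m)}$.

Hence the product is continuous and open $R$-subalgebras form a base. The same then holds for the completion $\widehat A$. Put
$$\mathfrak h=\mathfrak{sl}_3(k),\qquad \mathcal L=\mathfrak h\otimes_k\widehat A,\qquad E=R\oplus\mathcal L,$$
with zero anchor. As $R$ is discrete and central, all conditions of 1.1 hold.

The $A^{(m)}$ are spanned by basis vectors, so $\mathcal L=R\otimes^!Z$ for a topological vector space $Z$ with a countable base. Therefore $\mathcal L\otimes^!_RM=Z\otimes^!M$. This functor is exact, as one sees on discrete quotients, so $\mathcal L$ is flat.

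(c) Any $P$ contains $\mathfrak h\otimes a_n$, with $a_n\in A_n$, for some $n$. We work in this $A_n$. Suppose that $r\in R$ and $j\ge1$ satisfy $r(\mathfrak h\otimes a_j)\subset UP$. Since $R$ is central in $U$, for $x,y\in\mathfrak h$ we have
$$rs_j\,[x,y]\otimes a_{j-1}=(x\otimes a_j)\cdot r(y\otimes a_j)-(y\otimes a_j)\cdot r(x\otimes a_j)\in UP.$$
As $[\mathfrak h,\mathfrak h]=\mathfrak h$, this gives $rs_j(\mathfrak h\otimes a_{j-1})\subset UP$. Descending from $j=n$ and $r=1$, we reach $s_1\cdots s_n(\mathfrak h\otimes a_0)\subset UP$. So the nonzero subspace $\mathfrak h\otimes\epsilon a_0$ of $\mathcal L$ lies in every $UP$, and it vanishes in $U^{ch}$. $\square$

*A correction to* [B] 2.10. Step (c) of the proof there presents $U^{ch}$ as the quotient of a filtered algebra $\widetilde U$ by the closure of a union of subspaces $I_n\subset\widetilde U_n$. From $I_m\cap\widetilde U_n=I_n$ for $m\ge n$ it concludes that $U^{ch}_n=\widetilde U_n/I_n$. But the closure of $\bigcup I_m$ can meet $\widetilde U_n$ in more than $I_n$. The quotient $\widetilde U_n/I_n$ is our $\widehat U_n$.

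*Remark.* The example does not exploit the pathologies found in [P]. All its spaces have countable bases, and $Z\otimes^!-$ preserves ordinary, uncompleted exact sequences of such spaces, since they split over $k$. Modules of the form $R\otimes^!Z$ are also flat by the conventions of [B] 1.1.

## 2. The PBW theorem.

**2.1. The statement.** Consider any topological chiral algebroid. The ring $R$ need not be reasonable, and $k$ may have any characteristic.

**Theorem.** *If $\mathcal L$ is flat, then for every $n$ the map $\widehat U_{n-1}\to\widehat U_n$ is a closed embedding, and $\mathrm{Sym}^{!n}_R\mathcal L\xrightarrow{\sim}\widehat U_n/\widehat U_{n-1}$.*

The proof occupies 2.2–2.4. Flatness enters only through the following lemma.

**Lemma.** *If $\mathcal L$ is flat, then for every $P_1$ there is $P'\subset P_1$ such that:*

$(*)$ *If finitely many $\ell_j\in\mathcal L_{P'}$ satisfy finitely many relations $\sum_jc_{ij}\ell_j=0$, $c_{ij}\in R$, then their images in $\mathcal L_{P_1}$ lift to elements $f_j\in F_1$ satisfying the same relations.*

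*If $\mathcal L_{P_1}$ is a flat $R/I_1$-module, then $(*)$ holds with $P'=P_1$.*

*Proof.* Put $R_1=R/I_1$. Let $M'\hookrightarrow M$ be the direct sum of the injections $R_1^q/\ker c\hookrightarrow R_1^p$ over all finite matrices $c:R_1^q\to R_1^p$. These are discrete !-modules, so $\mathcal L\otimes_R^!M'\to\mathcal L\otimes_R^!M$ is a topological embedding. Hence there is $P'\subset P_1$ such that an element of $\mathcal L\otimes_RM'$ vanishing in $\mathcal L_{P'}\otimes_RM$ vanishes in $\mathcal L_{P_1}\otimes_RM'$. If $\mathcal L_{P_1}$ is flat over $R_1$, this holds with $P'=P_1$.

Apply this to a lift of $(\ell_j)$ in the summand $\mathcal L\otimes_R(R_1^q/\ker c)$. We find that the image of $(\ell_j)$ in $\mathcal L_{P_1}^q$ comes from $\mathcal L_{P_1}\otimes\ker c$, hence from an element of $F_1\otimes\ker c$. Let $(f_j)$ be the image of that element in $F_1^q$. $\square$

**2.2. Induced modules.** Let $\mathfrak g$ be a copy of $E$, regarded as an abstract Lie algebra over $k$ acting on $R$. Let $W=R\otimes_kU(\mathfrak g)$ be the smash product, in which $x\cdot r-r\cdot x=x(r)$, filtered by the degree in $\mathfrak g$. The map
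$$\rho:W_1=R\oplus(R\otimes\mathfrak g)\to E,\qquad r+r'\otimes x\mapsto r+r'x,$$
respects brackets and both $R$-actions. Its kernel $K$ therefore satisfies
$$[W_1,K]\subset K,\qquad [R,K]\subset R\cap K=0.\tag{2.2.1}$$
So $WK$ is a two-sided ideal. Comparing relations, we see that $U=W/WK$, and $U_n$ is the image of $W_n$.

View $P$ inside $\mathfrak g$ and $I$ inside $R=W_0$, and put
$$V=W/W(P+I)=U(\mathfrak g)\otimes_{U(P)}R/I.$$
Let $v\in V$ be the class of $1$, and $V_n=W_nv$. By the classical PBW theorem, $U(\mathfrak g)$ is a free right $U(P)$-module on the ordered monomials in a basis of a complement to $P$. Hence
$$\mathrm{gr}\,V=S:=\mathrm{Sym}_{R/I}F,$$
the quotient of $\mathrm{gr}\,W=R\otimes\mathrm{Sym}\,\mathfrak g$ by the ideal generated by $I$ and $P$. By induction on $n$, the kernel of $W_n\to V_n$ is $W_{n-1}P+W_nI$.

Put $N_n=W_{n-1}Kv\subset V_n$, with $N_0=0$. The symbols in $F$ of the elements of $K$ form the kernel $\bar K$ of $F\to\mathcal L_P$. So
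$$V_n/(V_{n-1}+N_n)=S^n/\bar KS^{n-1}=\mathrm{Sym}^n_{R/I}\mathcal L_P.\tag{2.2.2}$$

**2.3. Lowering the degree of a relation.**

**Lemma.** *Let $P'\subset P_1\subset P$ satisfy $EI_1\subset P$ and $(*)$. Then for every $m\ge1$ the projection $V'\to V$ sends $N'_m\cap V'_{m-1}$ into $N_{m-1}$.*

*Proof.* Let $u=\sum w_i\kappa_iv'$ lie in $V'_{m-1}$, where $w_i\in W_{m-1}$ and $\kappa_i\in K$. With bars denoting symbols in $S'$, this means that
$$\sum\bar w_i\bar\kappa_i=0.\tag{2.3.1}$$

(a) *The map $\kappa\mapsto\kappa v$ on $K$ factors through $\bar K_1\subset F_1$.* Suppose that $\kappa$ has zero symbol in $F_1$. Then $\kappa=r+w$ with $r\in R$ and $w\in R\cdot P_1+\mathfrak g\cdot I_1$. We have $wv=0$, and
$$r=-\rho(w)\in R\cap(P_1+EI_1)\subset I.$$
So $\kappa v=0$.

(b) *There is an $R$-linear map $\theta:F'\to Kv$ with $\theta(\bar\kappa_i)=\kappa_iv$ for all $i$.* Write $\bar\kappa_i=\sum_jc_{ij}e_j$, where the $e_j$ are finitely many members of a basis of $F'$. The images $\ell_j\in\mathcal L_{P'}$ of the $e_j$ satisfy $\sum_jc_{ij}\ell_j=0$, so $(*)$ supplies elements $f_j\in F_1$.

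Define $F'\to\bar K_1$ by sending $e_j$ to its image in $F_1$ minus $f_j$, and the other basis vectors to $0$. This map takes $\bar\kappa_i$ to the symbol of $\kappa_i$ in $F_1$. Compose it with the map from (a).

(c) The space $G=\bigoplus_{n\ge1}N_n/N_{n-1}$ is a graded $\mathrm{gr}\,W$-module generated by $Kv=N_1$. By (2.2.1) we have $IKv=0$ and $PKv\subset N_1$, so $G$ is an $S$-module. The inclusions $N_n\subset V_n$ give an $S$-linear map $\partial:G\to S$, and
$$\partial(g)h=\partial(h)g\qquad(g,h\in G).$$
Indeed, for generators $g=\kappa v$ and $h=\lambda v$ the difference is the class in $N_2/N_1$ of $[\kappa,\lambda]v$, which lies in $N_1$.

Thus the product $gh:=\partial(g)h$ makes $S\oplus G$ a commutative $S$-algebra. The map $\sigma(s+g)=s+\partial g$ is an algebra homomorphism $S\oplus G\to S$, and $bg=\sigma(b)g$ for all $b\in S\oplus G$ and $g\in G$.

Let $\phi:S'\to S$ be the projection. Since $S'$ is the symmetric algebra of $F'$, there is an $R$-algebra homomorphism
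$$\Phi:S'\to S\oplus G,\qquad \Phi(f)=(\phi f-\partial\theta f)+\theta f\quad(f\in F').$$
It satisfies $\sigma\Phi=\phi$ and $\Phi(\bar\kappa_i)=\kappa_iv\in G$. Applying $\Phi$ to (2.3.1), we get
$$\sum\phi(\bar w_i)\cdot\kappa_iv=0\quad\text{in }N_m/N_{m-1}.$$
This says that the image of $u$ lies in $N_{m-1}$. $\square$

**2.4. End of the proof.** Given $P$, chirality provides $P_1\subset P$ with $EI_1\subset P$, and the lemma in 2.1 then provides $P'$. Repeating this $m-n$ times, we obtain from 2.3:

$(**)$ For every $P$ and $m\ge n\ge0$ there is $P'\subset P$ such that $N'_m\cap V'_n$ maps into $N_n$.

Any $w\in W_n\cap WK$ lies in $W_{m-1}K$ for some $m\ge n$, so $wv\in N_n$ by $(**)$. Therefore
$$U_n/(U_{n-1}P+U_nI)=V_n/N_n,\qquad \widehat U_n=\varprojlim_P V_n/N_n.$$
By (2.2.2) we have exact sequences
$$V_{n-1}/N_{n-1}\to V_n/N_n\to\mathrm{Sym}^n_{R/I}\mathcal L_P\to0.$$
By $(**)$, the kernel of the first arrow for a suitable $P'$ maps to zero in $V_{n-1}/N_{n-1}$. So the topology defining $\widehat U_{n-1}$ is induced from the one defining $\widehat U_n$. Hence $\widehat U_{n-1}\to\widehat U_n$ is a closed embedding, and its completed quotient is $\varprojlim\mathrm{Sym}^n_{R/I}\mathcal L_P$. $\square$

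**2.5. The envelope itself.** In $(**)$ the subalgebroid $P'$ depends on $m$, and 1.3 shows that this cannot be avoided in general. Call $P$ *coflat* if $EI\subset P$ and $\mathcal L_P$ is a flat $R/I$-module.

**Corollary.** *If $P$ is coflat, then $\mathrm{gr}(U/UP)=\mathrm{Sym}_{R/I}\mathcal L_P$. If the coflat $P$ form a base of $E$, then (1.2.1) holds. Moreover, $\mathrm{Sym}^!_R\mathcal L$ is then isomorphic to $\widehat{\mathrm{gr}}\,U^{ch}:=\varprojlim\mathrm{gr}(U/UP)$.*

*Proof.* The lemma in 2.3 applies with $P'=P_1=P$, so $V_n\cap\bigcup_mN_m=N_n$. Since $U/UP=V/\bigcup_mN_m$, the first assertion follows from (2.2.2). The others follow by passing to the limit. $\square$

The corollary covers the situation of the exercise that closes [B] 2.10, where the hypothesis involves only $R$ and $\mathcal L$. For an open ideal $J$, let $\mathcal M_J$ be the set of open subalgebroids $M\subset\mathcal L$ such that $M(J)\subset J$, $J\mathcal L\subset M$, and $\mathcal L/M$ is flat over $R/J$.

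**Proposition.** *Suppose that $R$ has a base of reasonable ideals $J$ for which $\mathcal M_J$ gives a base of $\mathcal L/\overline{J\mathcal L}$. Then the coflat $P$ form a base of $E$, so (1.2.1) holds.*

*Proof.* Take $J$ from this base and an open subalgebroid $Q\subset E$ with $Q\cap R\subset J$. We find a coflat $P\subset Q+EJ$. This suffices, since by chirality the subspaces $Q+EJ$ form a base.

Choose $J'\subset J$ from the base with $EJ'\subset Q$, and write $J=J'+\sum Rr_j$ with finitely many $r_j$. Choose an open subspace $Q_1\subset E$ with $Q_1r_j\subset Q$ for all $j$, and $M'\in\mathcal M_{J'}$ with $M'\subset\pi Q_1+J'\mathcal L$. Put $Q_0=Q\cap\pi^{-1}M'$.

We claim that $(Q_0+EJ)\cap R=J$. Let $r=q+y+\sum x_jr_j\in R$, with $q\in Q_0$, $y\in EJ'$ and $x_j\in E$. Then $\sum r_j\pi x_j\in M'$. Since $\mathcal L/M'$ is flat over $R/J'$, there are $y_l\in E$ and $b_{jl}\in R$ with
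$$x_j\in\sum_ly_lb_{jl}+\pi^{-1}M',\qquad \sum_jb_{jl}r_j\in J'.$$
As $\pi^{-1}M'\subset Q_1+EJ'+R$, we get $\sum x_jr_j\in Q+J$. Thus $r\in(Q+J)\cap R=J$, as claimed.

Now choose $M\in\mathcal M_J$ with $M\subset\pi Q_0+J\mathcal L$, and put $P=(Q_0\cap\pi^{-1}M)+EJ$. Then $P\cap R=J$ and $\pi P=M$. For $p\in P$, $x\in E$ and $r\in J$ we have $[p,xr]=[p,x]r+x\,p(r)\in EJ$. So $P$ is a subalgebroid, and it is coflat. $\square$

*Remark.* The module $\mathcal L$ in 1.3 is not a Tate module. I do not know whether (1.2.1) holds whenever $\mathcal L$ is a Tate $R$-module.
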